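\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{notations}[lemma]{Notations}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PA}{\mathcal{P}}
\newcommand{\TLJ}{\mathcal{TLJ}}

\title[A sharp quantitative Ore's theorem]{A sharp quantitative Ore's theorem on subfactor planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{subfactor; planar algebra; biprojection; distributive lattice; Euler totient; finite group}

\begin{document}

\begin{abstract}
Palcoux extended a theorem of Ore by showing that an irreducible subfactor planar algebra with a distributive biprojection lattice has a minimal central $2$-box projection generating the identity biprojection. We find the optimal lower bound for the total trace of these generators: it is $1/(2\tau^{n-1})$, where $n$ is the number of coatoms and $\tau$ is the golden ratio. We deduce a subfactor version of the inequality $\varphi(m)\ge\sqrt{m/2}$ and classify its equality cases. We also show that coproducts of two generators cover the identity, up to an obstruction of index two. Finally, the lower bound proposed by Palcoux for the Euler totient holds when the coatoms commute, but fails in general: a boolean interval of finite groups can have a negative dual Euler totient.
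\end{abstract}

\maketitle

\section{Introduction}

By Jones' theorem \cite{jo}, the three smallest indices of a proper subfactor are
$$2,\qquad \tau^2,\qquad 3,\qquad\text{where } \tau=\frac{1+\sqrt5}{2}.$$
If the maximal subfactors are regarded as an extension of the prime numbers, as in \cite{p1}, then $\tau^2$ replaces $3$ as the smallest odd prime. We will see that this number governs the size of the set of generators in Ore's theorem.

\begin{theorem}[Ore, \cite{or}]
For every distributive interval of finite groups $[H,G]$, some $x\in G$ satisfies $\langle H,x\rangle=G$.
\end{theorem}

Let $\PA$ be an irreducible subfactor planar algebra of index $\delta^2>1$. It is called \emph{w-cyclic} if some minimal projection of $\PA_{2,+}$, or equivalently some minimal central projection, generates the identity biprojection. Palcoux proved that $\PA$ is w-cyclic if its biprojections are central and form a distributive lattice \cite[Theorem 1.5]{p1}. He later removed the centrality, and needed only the top interval of the lattice to be boolean \cite{p2}. These theorems assert that a generator exists. For the cyclic group $\mathbb{Z}/m$ much more is known: it has $\varphi(m)\ge\sqrt{m/2}$ generators, and every element (every even element, if $m$ is even) is a sum of two of them.

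\begin{question}
How large is the set of generators of a distributive subfactor planar algebra?
\end{question}

\begin{definition}
Let $\gamma$ be the sum of the minimal central projections of $\PA_{2,+}$ which generate the identity biprojection. With $\tr$ the normalized trace, put $\Gamma(\PA):=\delta^2\tr(\gamma)$.
\end{definition}

\noindent So $\PA$ is w-cyclic if and only if $\gamma\neq0$. For a subfactor $(N\subseteq M)$, the number $\Gamma$ is the total dimension, with multiplicities, of the irreducible $N$-$N$-bimodules whose isotypic component in $L^2(M)$ generates $M$. For $(R\subseteq R\rtimes\mathbb{Z}/m)$ it is $\varphi(m)$. Write $\TLJ(t)$ for the Temperley--Lieb--Jones planar algebra of index $t^2$, and put
$$\mathcal{T}_n:=\TLJ(\sqrt2)\otimes\TLJ(\tau)^{\otimes(n-1)}.$$

\begin{theorem}\label{intromain}
Let $\PA$ be an irreducible subfactor planar algebra of index $\delta^2>1$, whose biprojection lattice is distributive with $n$ coatoms. Then
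$$\tr(\gamma)\ge\frac{1}{2\tau^{n-1}}\qquad\text{and}\qquad\Gamma(\PA)\ge\sqrt{\delta^2/2}\ge\tau^{n-1}.$$
For every $n$, the three inequalities are equalities for $\mathcal{T}_n$. Conversely, $\Gamma(\PA)=\sqrt{\delta^2/2}$ only if $\PA\simeq\mathcal{T}_n$.
\end{theorem}

\begin{theorem}\label{introtwo}
Under the same assumptions, at most one coatom has index $2$. If there is none, then the coproduct $\gamma*\gamma$ is invertible. If there is one, then it lies under the range projection of $\gamma*\gamma$.
\end{theorem}

\noindent No centrality is assumed. In fact we prove both theorems as soon as no coatom lies above the meet of the others, which includes the top boolean case of \cite{p2}.

The golden ratio and the example $\mathcal{T}_n$ come from a question of Palcoux. In \cite{p3} he defined the Euler totient
$$\varphi(\PA):=\sum_{b\in[e_1,\id]}\mu(b,\id)\,|b:e_1|,$$
where $\mu$ is the M\"obius function of the biprojection lattice. He showed that $\PA$ is w-cyclic if $\varphi(\PA)\neq0$, and that $\varphi(\PA)=\Gamma(\PA)$ if the biprojections are central. He asked whether $\varphi(\PA)\ge\tau^{n-1}$ for a boolean lattice of rank $n$, noting that $\mathcal{T}_n$ would be extremal \cite[Remark 6.3]{p3}. Theorem \ref{intromain} proves this bound for $\Gamma$. For $\varphi$ the answer is as follows.

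\begin{theorem}\label{introtot}
If the biprojection lattice is boolean of rank $n$ and its coatoms commute, then $\varphi(\PA)\ge\tau^{n-1}$. On the other hand, there is a boolean interval of finite groups $[H,G]$ with $\varphi(\PA(R^G\subseteq R^H))<0$.
\end{theorem}

\noindent The last number is the dual Euler totient $\hat\varphi(H,G)$. So the bound $\hat\varphi(H,G)\ge2^{n-1}$, proposed by Balodi and Palcoux \cite{bp} and proved in \cite{lmps} for several families (including the solvable, alternating and symmetric groups), is false in general. Corollary \ref{dual} gives a substitute.

To prove Theorem \ref{intromain}, we bound $\tr(\gamma)$ from below by a product $\prod_k(1-1/d_k)$, for each ordering of the coatoms. The $d_k$ are dimensions of modules and need not be indices, so Jones' theorem does not keep them out of the interval $(2,\tau^2)$. This is the main difficulty. We show that a small factor in one ordering forces large factors in others, and we conclude by choosing the ordering at random.

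\tableofcontents

\section{Ore's theorem on finite groups}

\subsection{Basics in lattice theory}
Let $L$ be a finite lattice with maximum $\hat1$ and coatoms $b_1,\dots,b_n$, where $n\ge1$. Put $[n]=\{1,\dots,n\}$ and $a_i=\bigwedge_{j\neq i}b_j$, an empty meet being $\hat1$. As in \cite{p1}, $L$ is \emph{top boolean} if its top interval $[\bigwedge_jb_j,\hat1]$ is boolean.

\begin{definition}
The lattice $L$ is top independent if $a_i\not\le b_i$ for all $i$. It is bottom independent if its reversal is top independent.
\end{definition}

\begin{lemma}\label{lattice}
A distributive or top boolean lattice is top independent. In a top independent lattice, $\bigvee_ia_i=\hat1$.
\end{lemma}
\begin{proof}
If the top interval is distributive, then $a_i\vee b_i=\bigwedge_{j\neq i}(b_j\vee b_i)=\hat1$, so $a_i\not\le b_i$. For the second assertion, $\bigvee_ia_i$ lies under no coatom.
\end{proof}

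\noindent The pentagon is top independent without being top boolean.

\subsection{Counting generators in an interval of finite groups}
The following elementary sieve is the model for Proposition \ref{product}.

\begin{proposition}\label{sieve}
Let $M_1,\dots,M_n$ be the coatoms of an interval of finite groups $[H,G]$. Put $G_0=G$ and $G_k=M_1\cap\dots\cap M_k$. The proportion of elements $x\in G$ with $\langle H,x\rangle=G$ is at least
$$\prod_{k=1}^n\Big(1-\frac1{|G_{k-1}:G_k|}\Big).$$
\end{proposition}
\begin{proof}
Let $U_k=G\setminus(M_1\cup\dots\cup M_k)$, so that $U_n$ is the set to be counted. The set $U_{k-1}$ is a union of left cosets of $G_{k-1}$, and each of them meets $M_k$ in at most one left coset of $G_k$. Hence $|U_k|\ge(1-|G_{k-1}:G_k|^{-1})|U_{k-1}|$.
\end{proof}

\section{Subfactor planar algebras and biprojections}

\subsection{Basics on the $2$-box space}
By \cite{po,jo4}, we can assume that $\PA$ is the planar algebra of an irreducible finite index inclusion of ${\rm II}_1$ factors $(N\subsetneq M)$. Every intermediate von Neumann algebra $Q$ is then a factor. Let $e_Q$ be the projection of $L^2(M)$ onto $L^2(Q)$, with $e_1=e_N$ and $\id=e_M$. The basic construction
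$$\widehat Q:=\langle M,e_Q\rangle$$
is the commutant of the right action of $Q$ on $L^2(M)$. It is a ${\rm II}_1$ factor between $\widehat M=M$ and $\widehat N$, and the map $Q\mapsto\widehat Q$ reverses inclusions. We write $\tr$ for the normalized trace of $\widehat N$, and $E_A$ for the trace-preserving conditional expectation onto a subalgebra $A$. The $2$-box space is $\PA_{2,+}=N'\cap\widehat N$.

We use the following standard facts \cite{jo,pp,js}, where $q=|M:Q|$.
\begin{itemize}
\item[(B1)] $e_Qxe_Q=E_Q(x)e_Q$ for $x\in M$, and $\{e_Q\}'\cap M=Q$.
\item[(B2)] $E_M(e_Q)=q^{-1}$, so $x\mapsto xe_Q$ is injective on $M$.
\item[(B3)] $\widehat Qe_Q=Me_Q$ and $e_Q\widehat Qe_Q=Qe_Q$. In particular, $\widehat N$ preserves the subspace $M$ of $L^2(M)$.
\item[(B4)] $E_Q(x)\ge q^{-1}x$ for $x\in M$ positive. This is the Pimsner--Popa inequality, valid for any inclusion of ${\rm II}_1$ factors of index $q$.
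\end{itemize}

For $x\in\widehat N$, let $R(x)$ be its range projection and $\rk(x):=\tr(R(x))$, so that $\rk(x^\star)=\rk(x)$. We write $x\preceq y$ if $R(x)\le R(y)$, and $x\sim y$ if $R(x)=R(y)$. The coproduct $a*b$ of two $2$-boxes is a positive multiple of $m(a\otimes_Nb)m^\star$, where $m:L^2(M)\otimes_NL^2(M)\to L^2(M)$ is the multiplication. So for a projection $p\in\PA_{2,+}$, the range of $p*p$ is the closed span of $p(M)p(M)$. The contragredient $\overline p$ is the projection onto the closure of $p(M)^\star$.

The \emph{biprojections} are the projections $e_Q$ \cite{bi}. They form a finite lattice $[e_1,\id]$ \cite{wa}, and $|e_Q:e_1|$ means $|Q:N|$. The biprojection $\langle p\rangle$ \emph{generated} by a projection $p$ is the smallest one above $p$ \cite{li,p1}. Thus $\langle p\rangle=\id$ if and only if $p$ lies under no coatom. The \emph{index} of a coatom $e_Q$ is $|M:Q|$.

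\subsection{A gap for the dimensions}
A projection $k\in N'\cap\widehat Q$ corresponds to an $N$-$Q$-subbimodule of $L^2(M)$, of dimension $|M:Q|\tr(k)$ over $Q$. That this dimension is at least $1$ is known; see for instance the proof of \cite[Theorem 4.7]{gk}. We also need to know what happens at $1$ and just above.

\begin{lemma}\label{gap}
Let $k\in N'\cap\widehat Q$ be a nonzero projection, $q=|M:Q|$ and $r=q\tr(k)$. Then
\begin{itemize}
\item[(1)] $r\ge1$,
\item[(2)] if $r=1$, then $k=ue_Qu^\star$ for a unitary $u\in M$,
\item[(3)] if $r>1$, then $1/r+1/q\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $s=\lceil r\rceil$. In the factor $\widehat Q$, cut $k$ into $s$ orthogonal projections of trace at most $\tr(e_Q)$. They can be written $v_jv_j^\star$, with $v_j\in\widehat Q$ partial isometries such that $v_j^\star v_j\le e_Q$. By (B3), $v_j=x_je_Q$ and $v_j^\star v_j=f_je_Q$, with $x_j\in M$ and $f_j\in Q$ a projection. By (B1) and (B2),
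$$k=\sum_jx_je_Qx_j^\star,\qquad x_jf_j=x_j,\qquad E_Q(x_i^\star x_j)=\delta_{ij}f_j.$$
Now $E_M(k)\in N'\cap M=\mathbb{C}$, so $\sum_jx_jx_j^\star=qE_M(k)=r$. Hence
$$X:=r^{-1}(x_i^\star x_j)_{i,j}\qquad\text{and}\qquad F:=\mathrm{diag}(f_1,\dots,f_s)$$
are projections in $\mathrm{Mat}_s(M)$. They satisfy $X\le F$ and $E(X)=r^{-1}F$, where $E$ is the expectation onto $\mathrm{Mat}_s(Q)$. So
$$E(F-X)=(1-1/r)F,$$
and (1) follows by positivity. If $r=1$, then $s=1$ and $x_1x_1^\star=1$, which gives (2). If $r>1$, then the projection $F-X$ is nonzero. The inclusion $\mathrm{Mat}_s(Q)\subseteq\mathrm{Mat}_s(M)$ has index $q$, so $(1-1/r)F\ge q^{-1}(F-X)$ by (B4). Taking norms gives (3).
\end{proof}

\subsection{On the pairs of biprojections}
Let $P,Q$ be intermediate subfactors, and let $e_{PQ}\in P'\cap\widehat Q$ be the projection onto the closed span of $PQ$. The dimension of this space over $Q$ is
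$$d(P,Q):=|M:Q|\tr(e_{PQ}).$$
It is nondecreasing in $P$, and $d(M,Q)=|M:Q|$. The next lemma is a form of Landau's theorem on the coproduct of two biprojections, see \cite[Section 3.2]{gj} and \cite{bdlr}. We include a proof.

\begin{lemma}\label{landau}
We have
$$d(P,Q)=\frac{\tr(e_P)}{\tr(e_Pe_Q)}\qquad\text{and}\qquad E_{\widehat P}(e_Q)=\frac{e_{QP}}{d(P,Q)}.$$
Moreover $d(P,Q)\le|P:P\cap Q|$, and equality implies $e_Pe_Q=e_{P\cap Q}$.
\end{lemma}
\begin{proof}
Let $a=E_{\widehat Q}(e_P)$. It commutes with the left action of $P$ and the right action of $Q$, and $a=ae_{PQ}$ because $e_P\le e_{PQ}\in\widehat Q$. The element $a(1)\in M$ commutes with $N$, so it is a scalar $\lambda$. Then $a(xy)=\lambda xy$ for $x\in P$ and $y\in Q$, that is, $a=\lambda e_{PQ}$. Computing $\tr(ae_Q)$ and $\tr(a)$ gives
$$\tr(e_Pe_Q)=\lambda\tr(e_Q)\qquad\text{and}\qquad\tr(e_P)=\lambda\tr(e_{PQ}).$$
The first formula follows, and the second is obtained by exchanging $P$ and $Q$. Finally,
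$$\tr(e_Pe_Q)-\tr(e_{P\cap Q})=\|(e_P-e_{P\cap Q})(e_Q-e_{P\cap Q})\|_2^2=\|e_Pe_Q-e_{P\cap Q}\|_2^2,$$
which proves the last assertion.
\end{proof}

\begin{lemma}\label{rank}
Let $x\in\widehat P$, $f=\id-e_Q$ and $d=d(P,Q)$. Then
$$\rk(fx)\ge(1-1/d)\rk(x)\qquad\text{and}\qquad\rk(fxf)\ge(1-2/d)\rk(x).$$
\end{lemma}
\begin{proof}
Take $y\in\widehat N$ with $y\preceq x$, and put $\ell=R(y)$. The operator $f\ell$ has the same range projection as $fy$, and its right support is $\ell-\ell\wedge e_Q$. Since $R(x)\in\widehat P$, Lemma \ref{landau} gives
$$\tr(\ell\wedge e_Q)\le\tr(R(x)e_Q)=\tr\big(R(x)E_{\widehat P}(e_Q)\big)\le\rk(x)/d.$$
Therefore $\rk(fy)\ge\rk(y)-\rk(x)/d$. The choice $y=x$ gives the first inequality. Applied to $x^\star$, it reads $\rk(xf)\ge(1-1/d)\rk(x)$. The choice $y=xf$ then gives the second.
\end{proof}

\section{Ore's theorem on subfactor planar algebras}

\begin{notations}
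Let $b_i=e_{Q_i}$, $i\in[n]$, be the coatoms of $[e_1,\id]$, and $q_i=|M:Q_i|$. For $J\subseteq[n]$, put $Q_J=\bigcap_{j\in J}Q_j$, with $Q_\emptyset=M$. For $i\notin J$, put
$$d_i(J)=d(Q_J,Q_i),\qquad P_i=Q_{[n]\setminus\{i\}},\qquad m_i=d(P_i,Q_i).$$
Thus $m_i\le d_i(J)\le q_i$. The following objects depend on the ordering of the coatoms:
$$d_k=d_k([k-1]),\qquad w_k=(\id-b_k)\cdots(\id-b_1),\qquad w=w_n.$$
\end{notations}

\subsection{An Euler product}

\begin{proposition}\label{product}
For any ordering of the coatoms, $w=w\gamma=\gamma w$ and
$$\tr(\gamma)\ge\rk(w)\ge\prod_{k=1}^n\Big(1-\frac1{d_k}\Big).$$
\end{proposition}
\begin{proof}
A minimal central projection $p$ with $\langle p\rangle\neq\id$ lies under some $b_i$ and commutes with all the others, so $wp=0$. Hence $w=w\gamma=\gamma w$ and $R(w)\le\gamma$. Next, $w_0=\id$ and $w_{k-1}\in\widehat{Q_{[k-1]}}$, so $\rk(w_k)\ge(1-1/d_k)\rk(w_{k-1})$ by Lemma \ref{rank}.
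\end{proof}

\emph{In the rest of this section, the lattice $[e_1,\id]$ is top independent.} This means that $P_i\not\subseteq Q_i$ for all $i$. By Lemma \ref{lattice}, the $P_i$ generate $M$. We will use twice that a projection $e_{PQ}$ commuting with $M$ is equal to $\id$, because its range contains $1$.

\subsection{The coatoms of index two}

\begin{lemma}\label{two}
For every $i$ we have $m_i\ge2$, with equality only if $q_i=2$.
\end{lemma}
\begin{proof}
The projection $k=e_{P_iQ_i}-b_i\in N'\cap\widehat{Q_i}$ is nonzero, and $q_i\tr(k)=m_i-1$. So $m_i\ge2$ by Lemma \ref{gap}(1).

Suppose that $m_i=2$. By Lemma \ref{gap}(2), $k=ub_iu^\star$ for a unitary $u\in M$. The algebra $\{k\}'\cap M=uQ_iu^\star$ contains $N$ and, like $Q_i$, is a maximal proper von Neumann subalgebra of $M$. So it equals some $Q_j$. If $j\neq i$, then $P_i\subseteq Q_j$ commutes with $k$, hence with $b_i=e_{P_iQ_i}-k$. This gives $P_i\subseteq Q_i$ by (B1), a contradiction. So $j=i$, and $e_{P_iQ_i}=b_i+k$ commutes with $Q_i$ as well as with $P_i$. These two algebras generate $M$, so $e_{P_iQ_i}=\id$ and $q_i=m_i=2$.
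\end{proof}

If $|M:Q|=2$, then by Goldman's theorem \cite{go,jo}, the map $x\mapsto2E_Q(x)-x$ is an automorphism of $M$ of order $2$, with fixed point algebra $Q$.

\begin{lemma}\label{onetwo}
At most one coatom has index $2$.
\end{lemma}
\begin{proof}
Suppose that $q_1=q_2=2$, and let $\theta_1\neq\theta_2$ be the associated automorphisms. By top independence, $Q_j\supseteq Q_1\cap Q_2$ only for $j\in\{1,2\}$. The subfactor $\theta_1(Q_2)$ has index $2$, contains $Q_1\cap Q_2$ and differs from $Q_1$, so it is $Q_2$. Hence $\theta_1$ and $\theta_2$ commute, and $\theta=\theta_1\theta_2$ has order $2$. As $\theta$ fixes $N$ pointwise, it is outer by irreducibility. So $M^\theta$ has index $2$ and contains $Q_1\cap Q_2$. Then $M^\theta\in\{Q_1,Q_2\}$, so $\theta\in\{\theta_1,\theta_2\}$, which is absurd.
\end{proof}

\begin{corollary}\label{index}
We have $\delta^2\ge2\tau^{2(n-1)}$.
\end{corollary}
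\begin{proof}
By Lemmas \ref{landau} and \ref{two}, $|Q_{[k-1]}:Q_{[k]}|\ge d_k\ge m_k\ge2$. By Lemmas \ref{two} and \ref{onetwo}, $m_k>2$ for all $k$ but at most one. An index larger than $2$ is at least $\tau^2$ \cite{jo}, and the index is multiplicative.
\end{proof}

\subsection{Random orderings}

\begin{lemma}\label{chain}
Fix $i$. There are $L\ge0$ and distinct $j_1,\dots,j_L\in[n]\setminus\{i\}$ such that the sets $J_k=[n]\setminus\{i,j_1,\dots,j_k\}$ satisfy
$$d_i(J_k)\ge m_i+k\quad(0\le k\le L)\qquad\text{and}\qquad d_i(J_L)=q_i.$$
\end{lemma}
\begin{proof}
For $J\subseteq[n]\setminus\{i\}$, write $p_J=e_{Q_JQ_i}$. Suppose that $p_{J\setminus\{j\}}=p_J$ for all $j\in J$. Then $p_J$ commutes with $P_j\subseteq Q_{J\setminus\{j\}}$ for $j\in J$, and with $P_j\subseteq Q_J$ for $j\notin J$. So it commutes with $M$, and $p_J=\id$.

Consequently, if $p_J\neq\id$, then there is $j\in J$ such that $p_{J\setminus\{j\}}-p_J$ is a nonzero projection of $N'\cap\widehat{Q_i}$. By Lemma \ref{gap}(1), $d_i(J\setminus\{j\})\ge d_i(J)+1$. We start from $J_0$ and repeat this step until $p_J=\id$.
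\end{proof}

For $t>1$, put $h(t)=-\log(1-1/t)$. This function is strictly decreasing, with $h(2)=\log2$ and $h(\tau^2)=\log\tau$. Choose an ordering of $[n]$ uniformly at random, let $I_i$ be the set of elements preceding $i$, and consider the expected value
$$h_i:=\mathbb{E}\big[h(d_i(I_i))\big].$$

\begin{proposition}\label{average}
If $q_i=2$, then $h_i=\log2$. Otherwise $h_i\le\log\tau$, with equality only if $m_i=q_i=\tau^2$.
\end{proposition}
\begin{proof}
Recall that $2\le m_i\le d_i(I_i)\le q_i$, and note that $d_i(I_i)$ takes each of the values $m_i$ and $q_i$ with positive probability. This settles the cases $q_i=2$ and $m_i\ge\tau^2$. By Lemma \ref{two}, it remains to show that $h_i<\log\tau$ when
$$m_i=1+r,\qquad 1<r<\tau.$$

Lemma \ref{gap}(3), applied to $e_{P_iQ_i}-b_i$, gives $h(q_i)\le\log r<\log\tau$. In particular $q_i>\tau^2>m_i$, so $L\ge1$ in Lemma \ref{chain}. Let $\kappa$ be the largest $k\in\{0,\dots,L\}$ such that $j_1,\dots,j_k$ all come after $i$. Then $I_i\subseteq J_\kappa$, so $d_i(I_i)\ge d_i(J_\kappa)$ and
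$$h(d_i(I_i))\le\begin{cases}\log(1+1/r)&\text{if }\kappa=0,\\ \log(1+1/(\kappa+1))&\text{if }0<\kappa<L,\\ \log r&\text{if }\kappa=L.\end{cases}$$
For $k\le L$, the event $\kappa\ge k$ says that $i$ is the first of $k+1$ given elements, so its probability is $1/(k+1)$. Hence $h_i\le\psi(\log r)$, where
$$\psi(s)=\frac12\log(1+e^{-s})+\sum_{j=2}^{L}\frac{\log(1+1/j)}{j(j+1)}+\frac{s}{L+1}.$$

We estimate $\psi$ at both ends of $[0,\log\tau]$. The weights $\frac12$, $\frac1{j(j+1)}$ for $2\le j\le L$, and $\frac1{L+1}$ add up to $1$. Since $1+1/\tau=\tau$ and $1+1/j\le3/2<\tau$, we get $\psi(\log\tau)\le\log\tau$. At the other end, $\log(1+1/j)<1/j$ and $\sum_{j\ge1}\frac1{j^2(j+1)}=\frac{\pi^2}6-1$, so
$$\psi(0)<\frac{\log2}2+\frac{\log(3/2)}6+\frac{\pi^2}6-\frac{19}{12}<0.476<0.481<\log\tau.$$
As $\psi$ is convex and $0<\log r<\log\tau$, we conclude that $h_i<\log\tau$.
\end{proof}

\subsection{The main result}

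\begin{theorem}\label{main}
Let $\PA$ be an irreducible subfactor planar algebra whose biprojection lattice is top independent with $n$ coatoms. For some ordering of the coatoms,
$$\tr(\gamma)\ge\rk(w)\ge\frac1{2\tau^{n-1}},$$
and the last number can be replaced by $\tau^{-n}$ if no coatom has index $2$. Moreover,
$$\Gamma(\PA)\ge\frac{\delta^2}{2\tau^{n-1}}\ge\frac{\delta}{\sqrt2}\ge\tau^{n-1}.$$
\end{theorem}
\begin{proof}
The average of $\log\prod_k(1-1/d_k)$ over all the orderings is $-\sum_ih_i$. So by Proposition \ref{product}, some ordering satisfies
\begin{equation}\label{mean}
\tr(\gamma)\ge\rk(w)\ge\exp\Big(-\sum_ih_i\Big).
\end{equation}
By Proposition \ref{average} and Lemma \ref{onetwo}, $\sum_ih_i\le n\log\tau$ if no coatom has index $2$, and $\sum_ih_i\le\log2+(n-1)\log\tau$ otherwise. Since $\tau<2$, the first assertion follows. The second follows from it and Corollary \ref{index}.
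\end{proof}

\subsection{The extremal planar algebras}

\begin{lemma}\label{example}
The biprojection lattice of $\mathcal{T}_n$ is boolean of rank $n$, and the displayed inequalities of Theorem \ref{main} are equalities for $\mathcal{T}_n$.
\end{lemma}
\begin{proof}
This is the example of \cite[Remark 6.3]{p3}; here is a direct verification. The minimal $2$-box projections of $\TLJ(t)$ are $e_1$ and $f=\id-e_1$, and
$$f*f=(t-2/t)\,\id+t^{-1}e_1.$$
So $f*f\sim e_1$ for $t=\sqrt2$, and $f*f\sim\id$ for $t=\tau$. The $2$-box space of $\mathcal{T}_n$ is abelian. Its minimal projections are the tensors $p_S$, $S\subseteq[n]$, with $f$ at the places in $S$ and $e_1$ elsewhere. We have
\begin{itemize}
\item $p_S*p_T\sim p_{S\cup T}$ if $S\cap T=\emptyset$,
\item $p_T\preceq p_S*p_S$ if $T\subseteq S\setminus\{1\}$,
\item $p_{\{1\}}\preceq p_S*p_{S\setminus\{1\}}$ if $1\in S$.
\end{itemize}
Hence a biprojection lies above $p_S$ if and only if it lies above $p_{\{i\}}$ for all $i\in S$. So the biprojections are the $2^n$ tensors $\sum_{T\subseteq S}p_T$, and $\gamma=p_{[n]}$. Finally $\tr(\gamma)=\frac12(1-\tau^{-2})^{n-1}=\frac12\tau^{1-n}$ and $\delta^2=2\tau^{2(n-1)}$.
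\end{proof}

\begin{theorem}\label{equality}
In Theorem \ref{main}, if $\Gamma(\PA)=\delta/\sqrt2$, then $\PA\simeq\mathcal{T}_n$.
\end{theorem}
\begin{proof}
The assumption forces $\tr(\gamma)=\frac12\tau^{1-n}$ and $\delta^2=2\tau^{2(n-1)}$. By \eqref{mean}, Proposition \ref{average} and Lemma \ref{onetwo}, we can number the coatoms so that $m_1=q_1=2$ and $m_i=q_i=\tau^2$ for $i>1$. Thus $d_i(J)=q_i$ whenever $i\notin J$. For any ordering, Lemma \ref{landau} gives
$$\delta^2\ge|M:Q_{[n]}|=\prod_k|Q_{[k-1]}:Q_{[k]}|\ge\prod_kd_k=\delta^2.$$
So $Q_{[n]}=N$ and $|Q_J:Q_{J\cup\{i\}}|=d_i(J)=q_i$ whenever $i\notin J$. By the equality case of Lemma \ref{landau}, the $b_i$ commute and $e_{Q_J}=\prod_{j\in J}b_j$.

Put $P_S=Q_{[n]\setminus S}$, so that $|P_S:N|=\prod_{i\in S}q_i$, and let $A_i=L^2(P_i)$. For $i\notin S$ we have $e_{P_i}e_{P_S}=e_1$, which means that $E_{P_i}=E_N$ on $P_S$. Hence the multiplication $L^2(P_S)\otimes_NA_i\to L^2(P_{S\cup\{i\}})$ is isometric, and it is onto by comparison of dimensions. By induction, for distinct $i_1,\dots,i_s$, the multiplication
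$$u_{i_1\dots i_s}:A_{i_1}\otimes_N\dots\otimes_NA_{i_s}\to L^2(P_{\{i_1,\dots,i_s\}})$$
is unitary. For $i\neq j$, define the unitary crossing
$$c_{ij}=u_{ji}^{-1}u_{ij}:A_i\otimes_NA_j\to A_j\otimes_NA_i.$$
For distinct $i,j,l$ the Yang--Baxter relation holds, since both of its sides equal $u_{lji}^{-1}u_{ijl}$. The unit and the multiplication of $A_i$ slide through a crossing with $A_j$: after composition with $u_{ji}$, this is the unit law and the associativity of $M$. By unitarity, their adjoints slide as well.

Let $\mathcal{C}_i$ be the tensor category of $N$-$N$-bimodules generated by $A_i$. The subfactor $(N\subseteq P_i)$ has index $2$ or $\tau^2$, so its principal graph is a path with $3$ or $4$ vertices and its planar algebra is $\TLJ(\sqrt{q_i})$ \cite{js,jo4}. Therefore $\mathcal{C}_i$ has two simple objects, both contained in $A_i$, and the morphisms between tensor powers of $A_i$ are generated by the unit, the multiplication and their adjoints. So the crossings are natural. They make $(X_1,\dots,X_n)\mapsto X_1\otimes_N\dots\otimes_NX_n$ into a unitary tensor functor $\Theta$ from $\mathcal{C}=\mathcal{C}_1\boxtimes\dots\boxtimes\mathcal{C}_n$ to the $N$-$N$-bimodules. The unitary $u_{1\dots n}$ identifies the image of the algebra $A=A_1\boxtimes\dots\boxtimes A_n$ with the algebra $L^2(M)$.

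Every simple object of $\mathcal{C}$ occurs in $A$, and $L^2(N)$ occurs only once in $L^2(M)$. So $\Theta(X)$ does not contain $L^2(N)$ for $X$ simple and nontrivial, and $\Theta$ is fully faithful by Frobenius reciprocity. The planar algebra of $(N\subseteq M)$ is determined by the algebra $L^2(M)$ in the unitary tensor category that it generates (see \cite{mu}). So it is the planar algebra of $A$, which is $\mathcal{T}_n$.
\end{proof}

\noindent Theorem \ref{intromain} follows from Lemmas \ref{lattice} and \ref{example} and Theorems \ref{main} and \ref{equality}.

\subsection{Coproducts of two generators}
Together with Lemma \ref{onetwo}, the next result proves Theorem \ref{introtwo}.

\begin{theorem}\label{sums}
Assume that the biprojection lattice is top independent. If no coatom has index $2$, then $\gamma*\gamma\sim\id$. If $b_1$ has index $2$, then $b_1\preceq\gamma*\gamma$.
\end{theorem}
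\begin{proof}
The contragredient is an anti-automorphism of $\PA_{2,+}$ fixing every biprojection. So $\overline\gamma=\gamma$, and $V=\gamma(M)$ is a self-adjoint subspace of $M$. Let $p=\id-R(\gamma*\gamma)$ and $x\in p(M)$. Then $x$ is orthogonal to $VV$, so
$$\langle x\eta,\xi\rangle=\langle x,\xi\eta^\star\rangle=0\qquad\text{for all }\xi,\eta\in V.$$
This says that $\gamma x\gamma=0$ in $\widehat N$. Put $x_k=w_kxw_k^\star\in\widehat{Q_{[k]}}$. Since $w=w\gamma$, we have $x_n=0$. By Lemma \ref{rank},
$$\rk(x_k)\ge(1-2/d_k)\rk(x_{k-1}).$$
If $q_k\neq2$, then $d_k>2$ by Lemma \ref{two}, so $x_k=0$ implies $x_{k-1}=0$. If no coatom has index $2$, we reach $x=x_0=0$, and so $p=0$.

If $q_1=2$, then by Lemma \ref{onetwo} we reach $x_1=0$. Write $x=y+z$ with $y=E_{Q_1}(x)$. The unitary $2b_1-\id$ implements Goldman's automorphism, so it commutes with $y$ and anticommutes with $z$. Therefore
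$$0=(\id-b_1)x(\id-b_1)=y(\id-b_1).$$
Applying $E_M$ gives $y=0$. Hence $b_1p=0$.
\end{proof}

\begin{remark}
The exception is necessary, as $(R\subseteq R\rtimes\mathbb{Z}/m)$ shows for $m$ even. The range of $\gamma*\gamma$ has dimension at most $\Gamma(\PA)^2$ over $N$, so Theorem \ref{sums} gives a second proof of $\Gamma(\PA)\ge\delta/\sqrt2$. It also gives $\Gamma(\PA)\ge\delta$ if no coatom has index $2$.
\end{remark}

\section{Applications}

\subsection{A lower bound for the Euler totient}
The next corollary proves the first part of Theorem \ref{introtot}. It applies in particular under the assumptions of \cite[Theorem 1.5]{p1}.

\begin{corollary}\label{totient}
Assume that the biprojection lattice is top independent and that its $n$ coatoms commute. Then
$$\varphi(\PA)\ge\frac{\delta^2}{2\tau^{n-1}}\ge\frac\delta{\sqrt2}\ge\tau^{n-1}.$$
\end{corollary}
\begin{proof}
Here $w$ is a projection, independent of the ordering, and $e_{Q_J}=\prod_{j\in J}b_j$. By the crosscut theorem \cite[Corollary 3.9.4]{sta}, $\mu(b,\id)$ is the sum of $(-1)^{|J|}$ over the sets $J$ with $e_{Q_J}=b$. So
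$$\varphi(\PA)=\delta^2\sum_{J\subseteq[n]}(-1)^{|J|}\tr(e_{Q_J})=\delta^2\tr(w)=\delta^2\rk(w),$$
and Theorem \ref{main} applies.
\end{proof}

\subsection{Back to finite groups}
Let $G$ be a finite group acting outerly on the hyperfinite ${\rm II}_1$ factor $R$, and let $H$ be a proper subgroup. Following \cite{bp}, let $\varphi(H,G)$ be the number of cosets $Hx$ generating $G$, and let
$$\hat\varphi(H,G):=\sum_{K\in[H,G]}\mu(H,K)|G:K|=\varphi(\PA(R^G\subseteq R^H)).$$
Balodi and Palcoux asked whether both numbers are at least $2^{n-1}$ when $[H,G]$ is boolean of rank $n$ \cite[p.~58]{bp}. For the first one, the sieve suffices.

\begin{corollary}
If $[H,G]$ is top independent with $n$ coatoms, then $\varphi(H,G)\ge2^{n-1}$.
\end{corollary}
\begin{proof}
By Proposition \ref{sieve}, $\varphi(H,G)\ge\prod_k(|G_{k-1}:G_k|-1)$. The proof of Corollary \ref{index}, applied to $(R\rtimes H\subseteq R\rtimes G)$, shows that the integers $|G_{k-1}:G_k|$ are at least $2$, and that at most one of them equals $2$.
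\end{proof}

For a representation $V$ of $G$, let $V^H$ be the subspace of $H$-fixed vectors, and let $G_{(V^H)}$ be its pointwise stabilizer. Let $\mathcal{I}(H,G)$ be the set of classes of irreducible complex representations $V$ with $G_{(V^H)}=H$. The dual Ore's theorem \cite{p2,p4} says that this set is nonempty when the reversal of $[H,G]$ is top boolean. Here is a quantitative version.

\begin{corollary}\label{dual}
If $[H,G]$ is bottom independent with atoms $K_1,\dots,K_n$, then
$$\sum_{V\in\mathcal{I}(H,G)}\dim(V)\dim(V^H)\ \ge\ |G:H|\prod_{i=1}^n\Big(1-\frac1{|K_i:H|}\Big)\ \ge\ 2^{n-1}.$$
\end{corollary}
\begin{proof}
Let $\epsilon_K=|K|^{-1}\sum_{x\in K}x\in\mathbb{C}G$. The $2$-box space of $\PA=\PA(R^G\subseteq R^H)$ is $\epsilon_H\mathbb{C}G\epsilon_H=\bigoplus_V\mathrm{End}(V^H)$, and a minimal projection of $\mathrm{End}(V^H)$ has trace $\dim(V)/|G:H|$. The biprojections are the $\epsilon_K$ with $K\in[H,G]$. The unit of $\mathrm{End}(V^H)$ lies under $\epsilon_K$ if and only if $K\subseteq G_{(V^H)}$, so the sum in the statement is $\Gamma(\PA)$. By Lemma \ref{landau}, for $K,K'\in[H,G]$,
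$$d(R^{K'},R^K)=\frac{\tr(\epsilon_{K'})}{\tr(\epsilon_{K'}\epsilon_K)}=|K:K\cap K'|.$$
The atom $K_i$ meets the join of the other atoms in $H$, so $m_i=q_i=|K_i:H|$. The first inequality is now Proposition \ref{product}. Moreover $|G:H|\ge\prod_kd_k=\prod_iq_i$ by Lemma \ref{landau}, so the middle term is at least $\prod_i(q_i-1)$. This is at least $2^{n-1}$ by Lemma \ref{onetwo}.
\end{proof}

The sum in Corollary \ref{dual} cannot be replaced by $\hat\varphi(H,G)$. The following example completes the proof of Theorem \ref{introtot}.

\begin{theorem}\label{negative}
There is a boolean interval of finite groups $[H,G]$, of rank $3601$, with $\hat\varphi(H,G)<0$.
\end{theorem}
\begin{proof}
Let $T$ be the simple group of order $60$. Let $B=\mathbb{F}_3^n\rtimes\{\pm1\}^n$ act on $\Omega=\mathbb{F}_3^n$ by translations and sign changes. Put
$$G=T^\Omega\rtimes B\qquad\text{and}\qquad H=T\times B,$$
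where $T$ is embedded in $T^\Omega$ as the constant functions. The groups in $[H,G]$ are the $D\rtimes B$, with $D$ a $B$-invariant subgroup of $T^\Omega$ containing the constants.

Such a group $D$ projects onto every factor. As $T$ is nonabelian simple, Scott's lemma \cite[p.~328]{sc} says that $D$ is a direct product of diagonal copies of $T$, one for each block of a partition of $\Omega$. Since $D$ contains the constants, it consists of the functions which are constant on each block. The partition is invariant under translations, so its blocks are the cosets of a subspace. This subspace is invariant under sign changes, so it is spanned by coordinate vectors. Hence $D$ is the group $D_S$ of functions depending only on the coordinates in some $S\subseteq[n]$. Conversely, every $D_S$ is $B$-invariant and contains the constants.

So $[H,G]$ is boolean of rank $n$, and $|D_S\rtimes B:H|=60^{3^{|S|}-1}$. It follows that
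$$\frac{\hat\varphi(H,G)}{|G:H|}=\sum_{k=0}^n(-1)^kt_k,\qquad t_k=\binom nk60^{1-3^k}.$$
Take $n=60^2+1$. Then $t_0=1$, $t_1=1+60^{-2}$ and $t_2=6481800\cdot60^{-8}<60^{-4}$. For $1\le k<n$ we have $t_{k+1}/t_k\le n\cdot60^{-6}<1$. So the alternating sum is at most $t_0-t_1+t_2<60^{-4}-60^{-2}<0$.
\end{proof}

\begin{remark}
If the bounded coset poset of a boolean interval is Cohen--Macaulay, then $\hat\varphi(H,G)$ is a Betti number \cite[Section 1]{bp}, hence nonnegative. So Theorem \ref{negative} also answers \cite[Question 1.8]{bp} in the negative. It does not decide whether $\varphi(\PA)\neq0$ for every boolean biprojection lattice \cite[Conjecture 6.2]{p3}.
\end{remark}

Theorem \ref{main} is optimal in terms of the number of coatoms. Corollary \ref{dual} suggests a refinement involving their indices, which we leave open.

\begin{question}
Does every distributive subfactor planar algebra satisfy $\tr(\gamma)\ge\prod_i(1-1/q_i)$?
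\end{question}

\end{document}
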